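\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\rig}{\mathsf{rig}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\had}{\mathrm{had}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Separators and their obstructions in region intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
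\maketitle

\begin{abstract}
Lee's separator theorem asserts that an $m$-edge region intersection graph over a
$K_h$-minor-free graph has a balanced separator of size $c_h\sqrt m$. The best published
estimate is $c_h=O(h\log h)$. We replace $\sqrt m$ by a parameter that is also a
\emph{lower} bound on treewidth, and we obtain the optimal dependence on $h$.

Let $\eta(G)$ be the maximum, over random connected subsets of $G$, of the probability
that two independent samples touch, divided by the vertex congestion. Every graph
satisfies $\eta(G)\le\min\{1+2\sqrt m,\ 2(\tw(G)+1)\}$. We prove that region intersection
graphs over $K_h$-minor-free graphs have balanced separators of size $O(h\,\eta(G))$. The
same holds for all graphs that exclude the $1$-subdivision of $K_h$ as an induced minor.

For region intersection graphs we also find a half-integral obstruction. If there is no
balanced separator of size $k$, then there are $\Omega(k/h^5)$ pairwise touching connected
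sets that use each vertex at most twice. In particular, the treewidth of a string graph
equals its half-integral Hadwiger number up to a universal constant factor.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G_0$ be a graph, which we call the \emph{host}. We write $G\in\rig(G_0)$, and call $G$
a \emph{region intersection graph (rig) over $G_0$}, if one can assign a non-empty
connected set $R_v\subseteq V_{G_0}$ to each $v\in V_G$ so that distinct vertices are
adjacent exactly when their sets intersect. Planar hosts give the string graphs.

Fox and Pach \cite{FP10} conjectured that string graphs with $m$ edges have balanced
separators of size $O(\sqrt m)$, and Matou\v{s}ek \cite{Mat14} came within a factor of
$\log m$. The main theorem of Lee \cite{Lee16} gives the bound
$O(h^3\sqrt{\log h}\,\sqrt m)$ for rigs over any $K_h$-minor-free host. Korhonen and
Lokshtanov \cite{KL24} extended it to graphs with an excluded induced minor. A gap was
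later found in the random partitioning argument of \cite{Lee16}. Davies, Rz\c{a}\.zewski,
Spalding-Jamieson, and Walczak \cite{DRSW26} gave a different proof of both theorems and
improved the bound to $O(h\log h\,\sqrt m)$.

The number of edges says little about an individual graph, since a graph with many edges
may be easy to separate. We prove a separator theorem in which $\sqrt m$ gives way to the
size of an actual obstruction.

Two sets $X,X'\subseteq V_G$ \emph{touch}, written $X\sim X'$, if they intersect or are
joined by an edge. The \emph{congestion} of a probability distribution $\nu$ on connected
subsets of $V_G$ is $\kappa(\nu)=\max_v\nu(\{X:v\in X\})$. Define the \emph{touching ratio}
\[
 \eta(G)=\sup_\nu\frac{\Pr[X\sim X']}{\kappa(\nu)}\,,
\]
where $X$ and $X'$ are independent samples from $\nu$. If one allows only distributions
whose samples always touch, this becomes the fractional Hadwiger number of Fox and Seymour
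(see \cite{Fox11}).

Let $\sep(G)$ be the least $k$ such that, for every probability measure $\mu$ on $V_G$, one
can delete at most $k$ vertices so that every remaining component has measure at most
$\frac12$. It is standard that $\sep(G)\le\tw(G)+1\le 4\,\sep(G)$; see \cite{HW17}.

Following \cite{Lee16}, say that $G$ has a \emph{careful $K_h$ minor} if the
$1$-subdivision of $K_h$ can be obtained from $G$ by deleting vertices and contracting
edges. A rig over a $K_h$-minor-free host has no careful $K_h$ minor
\cite[Lem.~1.5]{Lee16}. This elementary fact is the only result of \cite{Lee16} that we use.

\begin{theorem}\label{thm:main}
If $G$ has no careful $K_h$ minor, then
\[
 \sep(G)\le O(h)\,\eta(G)\,.
\]
In particular, this holds whenever $G\in\rig(G_0)$ and $G_0$ excludes $K_h$ as a minor.
\end{theorem}

Two simple bounds on $\eta$ explain what the theorem says.

\begin{lemma}\label{lem:eta}
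Every graph $G$ with $m$ edges satisfies $\eta(G)\le 1+2\sqrt m$ and
$\eta(G)\le 2(\tw(G)+1)$.
\end{lemma}

\begin{proof}
Fix $\nu$ and put $\kappa=\kappa(\nu)$. The samples are the same isolated vertex with
probability at most $\kappa$. There are at most $4m$ ordered pairs of equal or adjacent
non-isolated vertices. Hence
$\Pr[X\sim X']\le\kappa+\min\{1,4m\kappa^2\}\le(1+2\sqrt m)\kappa$.

Next, root an optimal tree decomposition. The bags that meet a connected set form a
subtree; call the bag at the root of this subtree the top bag of the set. If $X\sim X'$,
their subtrees intersect, so one of the two sets meets the top bag of the other. This has
probability at most $2(\tw(G)+1)\kappa$.
\end{proof}

\begin{corollary}\label{cor:main}
If $G$ has $m\ge1$ edges and no careful $K_h$ minor, then
\[
 \tfrac12\eta(G)\le\tw(G)+1\le O(h)\,\eta(G)\le O(h\sqrt m)\,.
\]
\end{corollary}

Thus Theorem~\ref{thm:main} determines $\sep(G)$ to within a factor $O(h)$ for every
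single graph in the class. That factor cannot be improved, even for rigs.

\begin{example}\label{ex:tight}
For large $h$, take a cubic expander with $\Theta(h^2)$ vertices and fewer than $\binom h2$
edges. Replace each vertex by a clique of size $t$ and each edge by a complete bipartite
graph. The result $G$ is a rig over the $1$-subdivision of the expander, which has no $K_h$
minor. Expansion gives $\sep(G)=\Omega(th^2)$, while $\eta(G)\le 1+2\sqrt m=O(th)$.
\end{example}

The obstruction in Theorem~\ref{thm:main} is fractional, and its sets touch only with some
probability. For rigs, both relaxations can be removed at a cost polynomial in $h$. Let
$\had_2(G)$ be the maximum length of a list of pairwise touching connected sets in which no
vertex is used more than twice. This is twice the half-integral Hadwiger number, and
$\had_2(G)\le2\eta(G)$.

\begin{theorem}\label{thm:half}
If $G\in\rig(G_0)$ and $G_0$ excludes $K_h$ as a minor, then $\sep(G)\le O(h^5)\,\had_2(G)$.
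In particular, every string graph satisfies $\tw(G)+1=\Theta(\had_2(G))$.
\end{theorem}

Planar grids show that ``twice'' cannot be replaced by ``once.'' For graphs that themselves
exclude a fixed minor, a linear bound follows from the grid theorem of Demaine and
Hajiaghayi \cite{DH08}. For outerstring graphs, even ordinary clique minors suffice
\cite{AOX24,CDD24}. In general graphs, $\had_2$ is at least $\sqrt{\tw}$ up to logarithmic
factors \cite{HKPS20}, and expanders show that the square root is needed \cite{GM09}.

\subsection{Flows at many scales}

The proofs in \cite{Mat14,Lee16,KL24,DRSW26} share a plan. If there is no separator of size
$k$, one finds an all-pairs flow of small congestion. One then argues that two random flow
paths must touch fairly often, since otherwise a random selection of them would form a
forbidden minor. In effect, the sharpest version produces paths of congestion
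$O((\log h)/k)$ that touch with probability $\Omega(h^{-2})$. This corresponds to a factor
$h^2\log h$ in Theorem~\ref{thm:main}. The logarithm is a flow-cut gap, and it is
unavoidable for all-pairs flows (see \cite{Le26}).

We work instead with a sequence of flows, the $j$th of which spreads each source over
$2^j$ times as many destinations as the first. Its congestion is only $O((j+1)/k)$. We
join samples from these flows along a binary tree, using the costly flows near the root,
where there are few edges. The tree then has congestion $O(1/k)$ per leaf, yet its leaves
behave like independent points in second moment calculations. Such trees serve two
purposes. They amplify a small touching probability (Section~\ref{sec:trees}), and they
form the branch sets of a careful minor (Section~\ref{sec:careful}). The second use needs a
first flow that is already well spread. When there is none, a dual metric tells us which
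vertices to delete before trying again.

Several ingredients are borrowed. Spread flows are close to the subset flows of
\cite{KLPT11}, and we construct them by the region growing method of \cite{LR99}. Turning
non-touching random paths into an induced minor is an idea from \cite{KL24}. Conroy, Le, and
Spalding-Jamieson \cite{CLS26} and Lin \cite{Lin26} recently removed the last logarithm
from the separator theorem for minor-free graphs. They also use correlated random steps,
though within a different, combinatorial framework. The proof of Theorem~\ref{thm:half}
adapts the argument of Reed and Wood \cite{RW12} to the host graph, and keeps a path apart
from the linkages as in \cite{DGJT99}.

\subsection{Preliminaries}

Graphs are finite, and connected sets are non-empty. We write $A\lesssim B$ if $A\le CB$
for a universal constant $C$. Logarithms are in base $2$.

Given $\omega:V_G\to[0,\infty)$, put $\omega(X)=\sum_{v\in X}\omega(v)$. Let $d_\omega(u,v)$
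be the least weight of a connected set containing $u$ and $v$. This function is symmetric
and satisfies the triangle inequality, although $d_\omega(v,v)=\omega(v)$. For a vertex or
set $A$, write $B(A,r)=\{v:d_\omega(A,v)\le r\}$.

\section{Well-linked sets and spread flows}

A non-empty set $S\subseteq V_G$ is \emph{well-linked} if, whenever $|Y|<|S|$, some
component of $G-Y$ contains all but at most $|Y|$ vertices of $S$. We then call $(G,S)$ a
\emph{linked pair}, and the elements of $S$ \emph{terminals}. By Menger's theorem, any
$A,A'\subseteq S$ of equal size are joined by $|A|$ disjoint paths. The next lemma is
standard.

\begin{lemma}\label{lem:linked}
Let $\mu$ be a measure on $V_G$ of total mass at most $1$. Let $C(Y)$ be the component of
$G-Y$ of mass greater than $\frac12$, or $\emptyset$ if there is none. Suppose that $k\ge1$
and $C(Y)\ne\emptyset$ whenever $|Y|<k$. Then there is a set $S$ of size $k$ such that
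$|S\setminus C(Y)|\le|Y|$ whenever $|Y|<k$. In particular, $S$ is well-linked.
\end{lemma}

\begin{proof}
The set $C(Y)$ decreases as $Y$ grows, and $|V_G|\ge k$. So some $S$ of size exactly $k$
minimizes $|C(S)|$ among sets of size at most $k$. Suppose $|S\setminus C(Y)|>|Y|$. Then
$Y'=Y\cup(S\cap C(Y))$ has size less than $k$, and $C(Y')$ avoids $S$. Hence
$\emptyset\ne C(Y')\subseteq C(S)$. Adding a vertex of $C(Y')$ to $Y'$ contradicts
minimality.
\end{proof}

\subsection{Sparse pairs}

Let $(G,S)$ be a linked pair with $k=|S|$. The \emph{load} of a distribution $\nu$ on
connected sets is $k\kappa(\nu)$. Equivalently, it is the maximum of $\E\,\omega(X)$ over all
$\omega\ge0$ with $\omega(V_G)=k$. Call $\nu$ \emph{rooted} if its samples always meet $S$;
in that case its load is at least $1$.

A \emph{flow} is a random triple $(s,t,X)$, where $X$ is connected and the \emph{ends}
$s,t$ lie in $S\cap X$. Its load is that of $X$. The flow is \emph{$D$-spread} if
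\[
 \Pr[(s,t)=(a,b)]\le\frac1{kD}\qquad\text{for all }a,b\in S\,,
\]
and it is \emph{uniform} if each of $s$ and $t$ is uniformly distributed on $S$. The ends of
a $k$-spread flow are independent and uniform.

\begin{definition}
The pair $(G,S)$ is \emph{$N$-sparse} if the following holds for every $\lambda\ge1$ and
every rooted distribution $\nu$ of load at most $\lambda$. There is a family $\cE$ of sets
with $\nu(\cE)\le1/\lambda$ such that independent samples from $\nu$ satisfy
\[
 \Pr[X\sim X'\text{ and }X,X'\notin\cE]\le\lambda^{16}/N\,.
\]
\end{definition}

Theorem~\ref{thm:main} follows from the next three statements. They are proved in
Sections~\ref{sec:trees}, \ref{sec:prune}, and~\ref{sec:careful}, respectively.

\begin{theorem}\label{thm:sparse}
There is a constant $c_0>0$ such that every linked pair $(G,S)$ is
$c_0(|S|/\eta(G))^2$-sparse.
\end{theorem}

\begin{theorem}\label{thm:prune}
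Let $N\ge1$, and suppose that the linked pair $(G,S)$ has no $|S|/(5000N)$-spread flow of
load at most $384$. Then there is an $N$-sparse linked pair $(G',S')$ such that $G'$ is an
induced subgraph of $G$ and $|S'|<|S|$.
\end{theorem}

\begin{theorem}\label{thm:minor}
There is a constant $K\ge1$ with the following property. Let $H\ge2$ be a power of two and
$N=KH^2$. If the linked pair $(G,S)$ is $N$-sparse and has an $|S|/(5000N)$-spread flow of
load at most $384$, then $G$ has a careful $K_{H/2}$ minor.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\sep(G)$. Choose a power of two $H$ with $2h\le H<4h$, and put $N=KH^2$. It suffices
to show that $c_0(k/\eta(G))^2<N$. Otherwise, Lemma~\ref{lem:linked} and
Theorem~\ref{thm:sparse} give an $N$-sparse linked pair $(G,S)$. Among all $N$-sparse linked
pairs on induced subgraphs of $G$, take one with the fewest terminals. By
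Theorem~\ref{thm:prune}, it has the flow required in Theorem~\ref{thm:minor}. So $G$ has a
careful $K_h$ minor, a contradiction.
\end{proof}

\subsection{Spreading a flow}

\begin{lemma}\label{lem:spread}
Suppose that a linked pair with $k$ terminals has a $D$-spread flow of load at most
$\lambda$, and let $0<D\le D'\le k$. Then it has a uniform $D'$-spread flow of load
$O(\lambda+\log(D'/D))$.
\end{lemma}

\begin{proof}
The laws of uniform $D'$-spread flows form a non-empty polytope. By the minimax theorem, it
suffices to fix $\omega\ge0$ with $\omega(V_G)=k$ and find one such flow with
$\E\,\omega(X)\lesssim\lambda+\log(D'/D)$. Disjoint paths have total weight at most $k$.
Therefore non-empty sets $A,A'\subseteq S$ satisfy
\begin{equation}\label{eq:link}
 d_\omega(A,A')\le\frac{k}{\min\{|A|,|A'|\}}\qquad\text{and}\qquad
 \frac1k\sum_{s\in S}d_\omega(s,A)\le\frac{2k}{|A|}\,.
\end{equation}
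For the second inequality, cover $S$ by $\lceil k/|A|\rceil$ sets of size $|A|$ and link
each of them to $A$.

Write $U(x,r)=\{s\in S:|S\cap B(s,r)|\ge x\}$. In the given flow, $d_\omega(s,t)\le2\lambda$
with probability at least $\frac12$. The flow is $D$-spread, so the probability that this
happens with $s\notin U(D/4,2\lambda)$ is at most $\frac14$. The load bound now gives
$|U(D/4,2\lambda)|\ge k/(4\lambda)$. By \eqref{eq:link} and Markov's inequality,
$|U(D/4,20\lambda)|\ge k/2$.

Put $x=\min\{D',k/50\}$, $I=\lceil\log(1+40D'/D)\rceil$, and $\rho=40\lambda+50I$. We claim
that
\begin{equation}\label{eq:balls}
 |U(x,\rho)|\ge k/4\,.
\end{equation}
Otherwise $W=U(D/4,20\lambda)\setminus U(x,\rho)$ has more than $k/4$ elements. Repeat the
following step until $W$ is empty. Pick a center $s\in W$, and let
\[
 f(i)=D/40+|W\cap B(s,40\lambda+50i)|\,.
\]
Since $f(I)\le D/40+x\le2^If(0)$, some $0\le i<I$ satisfies $f(i+1)\le2f(i)$. Call
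$W\cap B(s,40\lambda+50i)$ a \emph{core}, and remove $B(s,40\lambda+50(i+1))$ from $W$.

The number of points removed in a step is at most $D/40$ plus twice the size of the core.
The balls of radius $20\lambda$ about the centers are disjoint, so there are at most $4k/D$
steps. Hence the cores contain at least $\frac12(\frac k4-\frac k{10})>\frac{3k}{50}$
terminals in total. Each core has fewer than $k/50$ elements, so the cores can be divided
into two groups with at least $k/50$ terminals each. Distinct cores are at distance greater
than $50$. This contradicts \eqref{eq:link} and proves \eqref{eq:balls}.

Suppose $x=D'$. Take a maximal set $P\subseteq U(x,\rho)$ whose distinct points are more
than $2\rho$ apart. Partition $S$ into cells by assigning each terminal to a nearest point of
$P$. Every cell has at least $D'$ elements. By \eqref{eq:link} and \eqref{eq:balls}, the
average distance from a terminal to $P$ is at most $2\rho+8$. Choose $s$ uniformly in $S$,
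choose $t$ uniformly in the cell of $s$, and let $X$ be a lightest connected set containing
both. This flow is uniform and $D'$-spread, and $\E\,\omega(X)\le4\rho+16$.

If $x=k/50$, fix one point of $U(x,\rho)$. By \eqref{eq:link}, its average distance to the
terminals is at most $\rho+100$. So we may take $s$ and $t$ independent and uniform.
\end{proof}

\subsection{Pairs without a spread flow}\label{sec:prune}

\begin{proof}[Proof of Theorem~\ref{thm:prune}]
Put $k=|S|$, $D=k/(5000N)$, and $L=12$. The flow $(s,s,\{s\})$ with $s$ uniform is
$1$-spread and has load $1$, so $D>1$. By the minimax theorem, there is $\omega\ge0$ with
$\omega(V_G)=k$ such that every $D$-spread flow has $\E\,\omega(X)>384=32L$. Consequently,
\begin{equation}\label{eq:fewpairs}
 |\{(s,t)\in S^2:d_\omega(s,t)\le32L\}|<kD\,.
\end{equation}
Let $Z_0=\{v:\omega(v)>L\}$, so that $|Z_0|\le k/L$. From now on, distances and balls are
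taken in $G-Z_0$. This preserves \eqref{eq:fewpairs}.

We use the following sweep twice. For any set $A$ and $r\ge0$, some set $Y$ meets every path
from $B(A,r)$ to $S$ in $G-Z_0$ and satisfies
\begin{equation}\label{eq:sweep}
 |Y|\le\frac{\omega(B(A,r+2L))}{L}+|S\cap B(A,r+2L)|\,.
\end{equation}
To see this, choose $\tau\in[r,r+L]$ uniformly. Take the terminals in $B(A,r+2L)$, together
with all $v$ such that $d_\omega(A,v)-\omega(v)\le\tau<d_\omega(A,v)$. The expected size of
this set obeys \eqref{eq:sweep}. A path from $B(A,r)$ to any other terminal has a first
vertex at distance greater than $\tau$ from $A$, and that vertex has been taken.

\medskip\noindent\textbf{Removing heavy vertices.}
Call $v$ \emph{heavy} if $\omega(B(v,7L))+|S\cap B(v,7L)|>2L^2D$. Let $A$ be a maximal set
of heavy vertices whose balls of radius $7L$ are disjoint. Then $|A|\le k/(L^2D)$, and every
heavy vertex lies in $B(A,14L)$. Assign each terminal of $B(A,16L)$ to a nearest point of
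$A$. Terminals assigned to the same point are within distance $32L$. So
\eqref{eq:fewpairs} and Cauchy--Schwarz give
\[
 |S\cap B(A,16L)|^2\le|A|\,kD\le(k/L)^2.
\]
By \eqref{eq:sweep}, a set $Z_1$ of size at most $2k/L$ separates the heavy vertices from
$S$ in $G-Z_0$.

Since $|Z_0\cup Z_1|\le k/4$, some component $G'$ of $G-(Z_0\cup Z_1)$ contains at least
$3k/4$ terminals. It contains no heavy vertex. Put $k'=\lceil k/4\rceil<k$. Whenever
$|Y|<k'$, the graph $G'-Y$ has a component $C(Y)$ with more than $k/2$ vertices of $S$.
Apply Lemma~\ref{lem:linked} to $G'$, with mass $1/k$ on each vertex of $S\cap V_{G'}$, to
obtain a well-linked set $S'$ of size $k'$.

\medskip\noindent\textbf{The new pair is sparse.}
Fix a connected set $X$ in $G'$. Let $P\subseteq X$ be a maximal set whose distinct points
are more than $4L$ apart. If $|P|\ge2$, each point of $P$ lies in a connected subset of $X$
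with weight in $[L,2L]$, and these subsets are disjoint. Thus $|P|\le1+\omega(X)/L$. The set
$X$ and its neighbors in $G'$ lie in $B(P,5L)$, and no point of $P$ is heavy. So
\eqref{eq:sweep} yields $Y_X\subseteq V_{G'}$ that separates $X$ and its neighbors from $S$
in $G'$, with
\[
 |Y_X|\le2L^2D\,(1+\omega(X)/L)\,.
\]

Let $X'$ be drawn from a rooted distribution of load at most $\lambda$ for $(G',S')$.
Suppose $|Y_X|<k'$. The component $C(Y_X)$ meets $S$, so it does not touch $X$. If
$X'\sim X$, then $X'$ must therefore meet $Y_X$ or $S'\setminus C(Y_X)$. This gives
$\Pr[X'\sim X]\le2|Y_X|\lambda/k'$, and that bound is trivial when $|Y_X|\ge k'$. Finally,
let $X$ be an independent copy of $X'$. Then $\E\,\omega(X)\le4\lambda$, so
$\E|Y_X|\le4L^2D\lambda$ and
\[
 \Pr[X\sim X']\le32L^2\lambda^2D/k\le\lambda^2/N\,.\qedhere
\]
\end{proof}

\section{Random trees, congestion, and touching}\label{sec:trees}

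\subsection{Trees of flows}

Fix a linked pair $(G,S)$ with $k=|S|$. Let $T\ge1$ be a power of two, and put
\[
 p=T^{-2},\qquad\beta_j=\max\{8^{-j},p\}\,.
\]
Suppose that for each $1\le j\le\log T$ we have a uniform $\min\{k,8^jpk\}$-spread flow
$\Phi_j$.

A \emph{random $T$-tree} is the following labeling of the complete binary tree with $T$
leaves. The root receives a uniformly random terminal. If a node at height $j$ has received
the terminal $s$, each of its children independently draws $(s,t,X)$ from $\Phi_j$
conditioned on its first end. The child receives $t$, and the edge to the child receives
$X$. Every node $u$ thus gets a uniformly distributed terminal $s_u$, and every edge label
has the law of the set in the corresponding flow. Write $j(u,v)$ for the height of the
lowest common ancestor of the leaves $u$ and $v$.

\begin{lemma}\label{lem:tree}
If $f,g:S\to[0,1]$ have mean at most $p$, then all leaves $u,v$ satisfy
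$\E[f(s_u)g(s_v)]\le p\,\beta_{j(u,v)}$.
\end{lemma}

\begin{proof}
This is clear if $u=v$. Otherwise let $j=j(u,v)$. The terminals along the path from $u$ to
$v$ form a Markov chain with doubly stochastic transition matrices. One of these matrices
comes from $\Phi_j$ and has all entries at most $\beta_j/(pk)$. The same is then true of
their product. Hence $\E[g(s_v)\mid s_u]\le\beta_j$.
\end{proof}

Given leaves $u,u'$ of two $T$-trees, at most $4^j$ pairs of leaves $v,v'$ have
$\max\{j(u,v),j(u',v')\}=j$. We will combine this with
\begin{equation}\label{eq:sum}
 \sum_{j=0}^{\log T}4^j\beta_j\le\sum_{j=0}^{\log T}(2^{-j}+4^jp)<4\,.
\end{equation}

\subsection{Amplifying the touching probability}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $\nu$ be rooted with load at most $\lambda$. Let $p$ be the least integer power of $4$
that exceeds $C\lambda^{16}\eta(G)^2/k^2$, where $C$ is a large constant. We find a family
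$\cE$ with $\nu(\cE)\le1/\lambda$ outside which the touching probability is at most $p$. This
proves the theorem with $c_0=1/(4C)$. We may assume $p<1$, and we write $p=T^{-2}$.

Consider the symmetric functions $\gamma(X,Y)\in[0,1]$, defined on the support of $\nu$, that
vanish unless $X\sim Y$ and satisfy
\[
 \sum_Y\nu(Y)\gamma(X,Y)\le p\qquad\text{for every }X.
\]
Choose one that maximizes $\bar\gamma=\sum_{X,Y}\nu(X)\nu(Y)\gamma(X,Y)$, and let $\cE$
consist of the sets $X$ for which the constraint is tight. By maximality, $\gamma(X,Y)=1$
whenever $X\sim Y$ and $X,Y\notin\cE$. Such pairs therefore have probability at most $p$.
It remains to show that $\nu(\cE)\le1/\lambda$. Suppose not, so that
$\bar\gamma\ge p/\lambda$.

Fix a terminal $s(X)\in X$ for each $X$. Draw $(X,Y)$ with probability
$\nu(X)\nu(Y)\gamma(X,Y)/\bar\gamma$. Both marginals are at most $\lambda\nu$, so the flow
$(s(X),s(Y),X\cup Y)$ has load at most $2\lambda^2$. Each pair of ends has probability at
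most $(\lambda/k)^2\lambda/p$, so this flow is $pk/\lambda^3$-spread.
Lemma~\ref{lem:spread} now supplies the flows $\Phi_j$ needed for a random $T$-tree, with
loads $O(\lambda^2+j)$.

Sample such a tree. Independently at each leaf $u$, attach a set $X_u$ as follows. Each $X$
with $s(X)=s_u$ is chosen with probability $k\nu(X)/\lambda$, and with the remaining
probability $X_u=\emptyset$. Then $\Pr[X_u=X]=\nu(X)/\lambda$. Let $Z$ be the union of the
edge labels and the sets $X_u$. It is connected, and its load is at most
\[
 T+\sum_{j\ge1}2^{1-j}T\cdot O(\lambda^2+j)\lesssim\lambda^2T\,.
\]

Take an independent copy of the construction, marked by primes. Put
$\Xi=\sum_{u,u'}\gamma(X_u,X'_{u'})$, where $\gamma$ vanishes if an argument is empty. Then
$\E\,\Xi=T^2\bar\gamma/\lambda^2\ge\lambda^{-3}$. Moreover,
\[
 \E\big[\gamma(X_u,X'_{u'})\,\gamma(X_v,X'_{v'})\big]\le p\,\beta_j\,,
 \qquad j=\max\{j(u,v),j(u',v')\}\,.
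\]
This is immediate for $j=0$. Otherwise, assume by symmetry that $j=j(u,v)$, and condition on
the primed copy. The two factors are then independent given $s_u$ and $s_v$. Their
conditional expectations are functions of $s_u$ and $s_v$ with mean at most $p$, so
Lemma~\ref{lem:tree} applies.

By \eqref{eq:sum}, we get $\E\,\Xi^2\le4T^2p=4$. Hence
$\Pr[Z\sim Z']\ge\Pr[\Xi>0]\ge\lambda^{-6}/4$, and so $\eta(G)\gtrsim k\sqrt p/\lambda^8$.
For large $C$, this contradicts the choice of $p$.
\end{proof}

\section{Careful minors in sparse pairs}\label{sec:careful}

We now prove Theorem~\ref{thm:minor}. Write $k=|S|$ and $H=2^Q$. Implicit constants in this
section do not depend on $K$. By Lemma~\ref{lem:spread}, for each $i\ge0$ there is a uniform
$\min\{k,2^ik/H^2\}$-spread flow $\Psi_i$ of load $O(1+\log K+i)$. Let $\nu_i$ be the law of
its set.

There will be $H$ left and $H$ right branch sets. A random gadget, called a board, joins a
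constant fraction of the left-right pairs that are still missing. As fewer pairs remain, we
use smaller boards. All boards are sampled in advance, together with switching networks
that let us decide afterwards how they are attached to the branch sets.

\subsection{Boards}

Fix $q\in\{0,\dots,Q\}$, and put $T=H/2^q$ and $p=T^{-2}$. Define
\[
 \theta(a,b)=pk^2\cdot\Pr[\Psi_{2q}\text{ has ends }(a,b)]\,.
\]
Since $\Psi_{2q}$ is uniform and $pk$-spread, $\theta$ takes values in $[0,1]$ and has mean
$p$ in each variable separately. A \emph{board of scale $q$} consists of the following.
\begin{enumerate}
\item There are $H$ \emph{left} and $H$ \emph{right} random $T$-trees, built from the flows
$\Phi_j=\Psi_{2q+3j}$.
\item There are $T^2$ \emph{connectors} $c=(y_c,y'_c,X_c)$, drawn from $\Psi_{2q}$. The trees
and connectors are mutually independent.
\item Given these, each left leaf $u$ and each connector $c$ are independently joined by a
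\emph{link} with probability $\theta(s_u,y_c)$. The link carries a set drawn from $\Psi_{2q}$
conditioned on having ends $(s_u,y_c)$. Right leaves are linked in the same way, with $y'_c$
in place of $y_c$.
\end{enumerate}
Each link is present with probability $p$. Given that it is present, its set has law
$\nu_{2q}$.

A \emph{bridge} is a triple $(u,c,u')$ in which the left leaf $u$ and the right leaf $u'$ are
both linked to $c$. Two bridges \emph{clash} if they have the same connector or the same pair
of trees. For $r=2,3,4$, let $M_r$ count the ordered pairs of clashing bridges, possibly
equal, that together involve exactly $r$ trees. The board is \emph{good} if it has at least
$H^2/2$ bridges and
\[
 M:=\frac{M_2}{H^2}+\frac{TM_3}{H^3}+\frac{T^2M_4}{H^4}\le1100\,.
\]

\begin{lemma}\label{lem:board}
A board is good with probability at least $1/64$. Moreover, the numbers $w_u$ and $w_c$ of
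bridges through a leaf $u$ and through a connector $c$ satisfy
\begin{equation}\label{eq:through}
 \E\,w_u^2\le10(H/T)^2,\qquad\E\,w_c^2\le25(H/T)^4.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_{uc}$ indicate the presence of a link, and let $\E_*$ denote expectation given the
connectors. Under this conditioning, different trees, together with their links, are
independent. We have $\E_*\xi_{uc}=p$. For leaves $u,v$ of one tree, Lemma~\ref{lem:tree} and
the independence of the connectors give
\[
 \E_*[\xi_{uc}\xi_{vc'}]\le p\,\beta_{j(u,v)}\quad\text{for all }c,c',
 \qquad\E[\xi_{uc}\xi_{vc'}]=p^2\quad\text{for }c\ne c'.
\]
In particular, the number $W$ of bridges has mean $(HT)^2T^2p^2=H^2$.

Consider triples $(u,c,u')$ and $(v,c',v')$ on the same pair of trees, and let
$j=\max\{j(u,v),j(u',v')\}$. Apply the first estimate on the side attaining this maximum. It
shows that both triples are bridges with probability at most $p^2\beta_j$ if $c=c'$, and at
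most $p^3\beta_j$ otherwise. The sum over $c,c'$ is at most $2p\beta_j$. Now \eqref{eq:sum}
gives $\E M_2\le8H^2$.

The number $x$ of links between a given tree and a given connector satisfies $\E_*x=1/T$ and,
by \eqref{eq:sum}, $\E_*x^2\le4/T$. Clashing bridges on three or four trees share their
connector, so
\[
 \E M_3\le2H^3T^2\cdot\frac4T\cdot\frac1{T^2}=\frac{8H^3}T\,,\qquad
 \E M_4\le H^4T^2\cdot\frac1{T^4}=\frac{H^4}{T^2}\,.
\]
Thus $\E M\le17$, and $\Pr[M>1100]<1/64$. By Cauchy--Schwarz, $W^2\le H^2M_2$. The
Paley--Zygmund inequality then gives $\Pr[W\ge H^2/2]\ge1/32$, which proves the first
assertion.

The number of links from one side to a given connector has conditional second moment at most
$(H/T)^2+4H/T\le5(H/T)^2$. The number of links at a leaf is binomial with mean $1$, so its
second moment is at most $2$. Conditional independence of the two sides and Cauchy--Schwarz
yield \eqref{eq:through}.
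\end{proof}

Introduce $H$ left \emph{hubs} and $H$ right hubs. An \emph{assignment} for a board is a
bijection from the hubs to its trees that respects sides. Under an assignment, a bridge
\emph{serves} the pair of hubs that are assigned to its two trees.

\begin{lemma}\label{lem:serve}
Fix a good board of scale $q$, and declare at least $H^2/4$ of its bridges to be live. Let
$\cU$ be a set of at most $T^2$ left-right pairs of hubs, with each hub in at most $16T$
pairs. Then, under some assignment, at least $10^{-6}|\cU|$ pairs of $\cU$ are served by live
bridges with distinct connectors.
\end{lemma}

\begin{proof}
Assume $\cU\ne\emptyset$, and choose the assignment uniformly at random. Let $x$ count the
live bridges that serve a pair of $\cU$. Let $y$ count the ordered clashing pairs among them,
including equal pairs. Then $\E x\ge|\cU|/4$, and
\[
 \E y\le M_2\frac{|\cU|}{H^2}+M_3\frac{16T|\cU|}{H^2(H-1)}+M_4\frac{|\cU|^2}{H^2(H-1)^2}
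 \le32M|\cU|\,.
\]
By Tur\'an's theorem, at least $x^2/y$ of these bridges are pairwise non-clashing, where
$0/0=0$. Finally, $\E[x^2/y]\ge(\E x)^2/\E y\ge|\cU|/(512\cdot1100)$.
\end{proof}

\subsection{Controlling collisions}

Let $J=2\cdot10^6$. By Lemma~\ref{lem:board}, there is a constant $b_0$ such that $b_0$
independent boards include $J$ good ones with probability at least $7/8$. For each
$q\in\{0,\dots,Q\}$, sample $b_0(q+1)$ boards of scale $q$, all independently.

The Bene\v{s} network \cite{Ben65}, with its wires regarded as nodes, is a graph with $H$
inputs, $H$ outputs, and $O(H\log H)$ edges. Every bijection from its inputs to its outputs is
realized by vertex-disjoint paths. Take one such network for each side of each board.
Identify its inputs with the hubs of that side, and its outputs with the roots of the trees
on that side. Give every hub and every inner node an independent uniform terminal. Then give
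every network edge a set, drawn independently from $\Psi_{2Q}$ conditioned on the terminals
at the ends of the edge. As $\Psi_{2Q}$ is $k$-spread, this set has law $\nu_{2Q}$.

We refer to tree edges, connectors, links, and network edges as \emph{pieces}, and identify
each with the set it carries. Only links can be absent. Each piece has a \emph{rank} and one
or two \emph{owners}, as follows; here $q$ is the scale of its board.
\begin{center}
\begin{tabular}{lll}
piece & rank & owners\\\hline
tree edge below a node of height $j$ & $q+j$ & its tree\\
connector & $q$ & itself\\
link & $q$ & its tree and its connector\\
network edge & $Q$ & its two ends (hubs, inner nodes, or trees)
\end{tabular}
\end{center}
A piece of rank $r$, given that it is present, has law $\nu_i$ for some $i\le3r$. Each board
of scale at most $r$ has $O(H^22^{-r})$ present pieces of rank $r$ in expectation. The
networks have $O((Q+1)^3H)$ edges in total. Therefore
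\begin{equation}\label{eq:count}
 \E\,|\{\text{present pieces of rank }r\}|\lesssim(r+1)^3H^22^{-r}.
\end{equation}

Two pieces are \emph{unrelated} if they have no common owner, or if they are a left link and
a right link at the same connector. In the first case they are independent. In the second
case their joint law is at most $T^2$ times the product of their laws, because $(y_c,y_c')$
takes each value with probability at most $T^2/k^2$. For a fixed link, there are $HT$
possible links of this second kind, each present with probability $T^{-2}$. So even after
multiplication by $T^2$, they contribute only $HT=H^22^{-q}$ to \eqref{eq:count}.

Let $\e=K^{-1/32}$ and $\lambda_r=(r+1)^{11}/\e$. If $K$ is large, then for every $r\ge0$ the
average of $\nu_0,\dots,\nu_{3r}$ has load at most $\lambda_r$. Let $\cE_r$ be the family that
$N$-sparsity provides for this average and this value of $\lambda$. A present piece of rank
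$r$ is \emph{exceptional} if it lies in $\bigcup_{r'\ge r}\cE_{r'}$. It is \emph{bad} if it is
exceptional, or if it touches an unrelated, present, non-exceptional piece of rank at least
$r$. By this definition,
\begin{equation}\label{eq:notouch}
 \text{two unrelated present pieces that are not bad do not touch.}
\end{equation}

\begin{lemma}\label{lem:bad}
Given that it is present, a piece of rank $r$ is bad with probability $O(\e(r+1)^{-8})$.
\end{lemma}

\begin{proof}
It is exceptional with probability at most
$\sum_{r'\ge r}(3r'+1)/\lambda_{r'}\lesssim\e(r+1)^{-8}$. For $i,i'\le3r'$, independent
samples from $\nu_i$ and $\nu_{i'}$ both lie outside $\cE_{r'}$ and touch with probability at
most $(3r'+1)^2\lambda_{r'}^{16}/(KH^2)$. By \eqref{eq:count} and the paragraph following it,
the probability of being bad but not exceptional is at most a constant times
\[
 K^{-1/2}\sum_{r'\ge r}(r'+1)^{181}2^{-r'}\lesssim\e(r+1)^{-8}.\qedhere
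\]
\end{proof}

Call a leaf \emph{dead} if one of its links is bad, or if an edge on its path to the root is
bad. A bridge is \emph{live} if neither of its leaves is dead and its connector is not bad.

\begin{lemma}\label{lem:outcome}
If $K$ is sufficiently large, then with positive probability all of the following hold.
\begin{enumerate}
\item At every scale there are at least $J$ good boards.
\item Every good board has at least $H^2/4$ live bridges.
\item At most $H/4$ network edges are bad.
\end{enumerate}
\end{lemma}

\begin{proof}
The first property fails with probability at most $\sum_{q\ge0}8^{-q-1}=1/7$. The expected
number of bad network edges is $O(\e H)$, so the third fails with probability $O(\e)$.

Consider a board of scale $q$. A leaf has one link in expectation, and the edges above it have
ranks $q+1,\dots,Q$. By Lemma~\ref{lem:bad}, it is dead with probability $O(\e(q+1)^{-6})$.
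The same bound holds for the probability that a connector is bad. By Cauchy--Schwarz and
\eqref{eq:through}, the expected number of bridges that are not live is at most a constant
times
\[
 \sqrt\e\,(q+1)^{-3}\left(2HT\cdot\frac HT+T^2\cdot\frac{H^2}{T^2}\right)
 =3\sqrt\e\,(q+1)^{-3}H^2.
\]
There are $b_0(q+1)$ boards of scale $q$. Markov's inequality and a union bound show that the
second property fails with probability $O(\sqrt\e)$.
\end{proof}

\subsection{Assembling the minor}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Fix an outcome as in Lemma~\ref{lem:outcome}. Initially, let $\cU$ consist of all $H^2$
left-right pairs of hubs. We process the scales $q=0,\dots,Q$ in order, maintaining
$|\cU|\le T^2$ at the start of scale $q$, where $T=H/2^q$.

At scale $q$, first discard the hubs that lie in more than $16T$ pairs of $\cU$, and remove
their pairs from $\cU$. This discards at most $T/16$ hubs on each side. Then apply
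Lemma~\ref{lem:serve} to $J$ good boards of scale $q$ in turn, each time removing the served
pairs from $\cU$. Since $(1-10^{-6})^J\le\frac14$, at most $T^2/4$ pairs remain. After scale
$Q$, the set $\cU$ is empty.

Realize the chosen assignments by disjoint paths in the networks, and call these paths the
\emph{routes} of the hubs. Discard each hub that has a bad edge on one of its routes. Every
network edge lies on at most one route, so at least $H-H/8-H/4\ge H/2$ hubs remain on each
side. Every remaining left-right pair $(a,b)$ has been served by a live bridge, and these
bridges have distinct connectors. Let $X_{ab}$ be the set carried by the connector of this
bridge.

For each remaining hub $a$, let $A_a$ be the union of the following pieces:
\begin{itemize}
\item the edges on the routes of $a$;
\item for each of the above bridges that serves $a$, the link on the side of $a$ and the tree
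edges from its leaf to the root.
\end{itemize}
The set $A_a$ is connected, and $X_{ab}$ meets both $A_a$ and $A_b$. None of the pieces used is
bad.

A piece of $A_a$ can be owned only by $a$, by inner nodes on its routes, by trees assigned to
it, and by the connectors of its bridges. So pieces of $A_a$ and $A_{a'}$ with $a\ne a'$ share
an owner only if they are the two links of one bridge. In all cases they are unrelated. The
connector $X_{ab}$ is unrelated to the other connectors, and to the pieces of $A_{a'}$ for
$a'\notin\{a,b\}$. By \eqref{eq:notouch}, the only touching pairs among all our sets are
$X_{ab}\sim A_a$ and $X_{ab}\sim A_b$.

Replace $X_{ab}$ by the interior of a shortest path from $A_a$ to $A_b$ within $X_{ab}$. This
interior is non-empty, because $A_a$ and $A_b$ do not touch. Now list $H/2$ remaining left
hubs $a_i$ and $H/2$ remaining right hubs $b_i$. Contract each set
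$A_{a_i}\cup X_{a_ib_i}\cup A_{b_i}$, contract each $X_{a_ib_j}$ with $i<j$, and delete all
other vertices. The result is the $1$-subdivision of $K_{H/2}$.
\end{proof}

\section{Half-integral clique minors in rigs}

This section proves Theorem~\ref{thm:half}. From the earlier sections it uses only
Lemma~\ref{lem:linked}. We also need five known results.
\begin{enumerate}
\item[(F1)] For every family of pairwise intersecting connected sets in a graph, some path
meets all its members \cite{BBR07}; see also \cite[Lem.~3.1]{RW12}.
\item[(F2)] A graph of average degree at least $4t$ has a $t$-connected subgraph \cite{Mad72}.
\item[(F3)] In a $10t$-connected graph, any $t$ pairs formed from $2t$ distinct vertices can be
joined by disjoint paths \cite{TW05}.
\item[(F4)] An $n$-vertex graph with independence number $\alpha$ has a clique minor of order
at least $n/(2\alpha-1)$ \cite{DM82}.
\item[(F5)] If the vertices of a graph of maximum degree $\Delta$ are partitioned into
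non-empty blocks of size at least $2\Delta$, then some independent set meets every block
\cite{Hax01}.
\end{enumerate}

\subsection{Attaching paths to the host}

Let $G\in\rig(G_0)$, where $G_0$ has no $K_h$ minor and $h\ge2$. For $Y\subseteq V_G$, write
$R(Y)=\bigcup_{v\in Y}R_v$. This set is connected whenever $Y$ is, and $Y\sim Y'$ if and only
if $R(Y)\cap R(Y')\ne\emptyset$. In particular, the \emph{touching graph} of any list of
connected sets in $G$ is again a rig over $G_0$.

Suppose that each host vertex lies in at most $g$ regions. For a path $P$ in $G_0$, put
$X_P=\{v\in V_G:R_v\cap P\ne\emptyset\}$. A \emph{tooth} is a path of $G$ with at least two
vertices that meets $X_P$ exactly in its last vertex. Its first vertex is its \emph{tip}. For
a tooth $Y$ with tip $s$, choose a host path in $R(Y)$ that starts in $R_s$ and stops on first
reaching $P$. Its last vertex is the \emph{foot} of the tooth. The foot lies in the region of
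the last vertex of $Y$.

Now suppose that we have $2hg$ disjoint teeth. At most $g$ of them have any given foot. Cutting
$P$ greedily, we obtain disjoint subpaths $P_1,\dots,P_h$, each containing the feet of at least
$g$ teeth. Keep $g$ teeth for each $P_i$, and give them \emph{color} $i$. The construction has
the following property.
\begin{itemize}
\item[$(*)$] Let $Y$ be the union of some teeth and a connected subset of $V_G\setminus X_P$
containing their tips. Then $R(Y)\setminus P$ contains a connected set that is adjacent to
$P_i$ for every color $i$ among these teeth.
\end{itemize}

\subsection{Clique minors in dense rigs}

\begin{lemma}\label{lem:dense}
If $G\in\rig(G_0)$ has average degree $d$, then $G$ has a clique minor of order at least
$d/(256h^2)$.
\end{lemma}

\begin{proof}
Let $g=\lfloor d/(64h)\rfloor$. We may assume $g\ge1$, and it suffices to find a clique minor
of order at least $g/(2h)$. By (F2), we may pass to a $16hg$-connected induced subgraph. The
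regions through a host vertex form a clique, so we may assume that there are at most $g$ of
them.

Apply (F1) to the sets $R(V_G\setminus Z)$ with $|Z|<2hg$. The resulting host path $P$ has
$|X_P|\ge2hg$. Shorten it so that $2hg\le|X_P|\le3hg$. The minimum degree is at least $16hg$,
so we can greedily find $2hg$ disjoint teeth, each a single edge. Color them as above, and let
$s_{i,1},\dots,s_{i,g}$ be the tips of color $i$. Choose distinct vertices $s'_{i,a}$, outside
$X_P$ and different from these tips, with $s'_{i,a}$ adjacent to $s_{i,a}$.

The graph $G-X_P$ is $13hg$-connected. By (F3), it contains disjoint paths from $s'_{i,a}$ to
$s_{i+1,a}$ for all $i$ and $a$, with $i$ read modulo $h$. For each $a\le g$, let $Y_a$ be the
union of the $h$ paths and the $h$ teeth with second index $a$. These $g$ sets are disjoint and
connected. If $h$ of them were pairwise non-touching, then $(*)$ would give a $K_{h,h}$ minor,
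and hence a $K_h$ minor, in $G_0$. So their touching graph has independence number less than
$h$. It is a minor of $G$, and (F4) completes the proof.
\end{proof}

\subsection{Two layers of paths}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $k=\sep(G)$, $g=\lfloor k/(5h)\rfloor$, and $\ell=2hg$. As before, we may assume that
$g\ge1$ and that each host vertex lies in at most $g$ regions. Fix a probability measure for
which the sets $C(Y)$ of Lemma~\ref{lem:linked} are non-empty whenever $|Y|<k$.

These sets intersect pairwise. By (F1), some host path meets every $R(C(Y))$ with $|Y|<k$. Let
$P$ be its shortest initial segment such that
\begin{equation}\label{eq:reach}
 C(Y)\cap X_P\ne\emptyset\qquad\text{whenever }|Y|<\ell\,.
\end{equation}
After the last vertex of $P$ is removed, \eqref{eq:reach} fails for some set of size less than
$\ell$. Add to that set the at most $g$ regions through the removed vertex. This gives a set
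$Z$ with $|Z|<\ell+g$ and $C(Z)\cap X_P=\emptyset$.

Since $|Z|+\ell\le k$, Lemma~\ref{lem:linked} applies to $G[C(Z)]$ and gives a set $S$ of size
$\ell$ that is well-linked in this graph. If $|Y|<\ell$, then $C(Y)\supseteq C(Y\cup Z)$ meets
$S$, and it meets $X_P$ by \eqref{eq:reach}. Menger's theorem therefore gives $\ell$ disjoint
teeth with tips in $S$. Color them as above.

For each pair $i<j$, join the tips of color $i$ to those of color $j$ by $g$ disjoint paths in
$G[C(Z)]$. Such a path, together with the teeth at its two ends, is an \emph{$ij$-chord}. By
$(*)$, a choice of pairwise non-touching chords, one for each pair $i<j$, would give a $K_h$
minor in $G_0$. So there is no such choice.

Let $d$ be the largest average degree of the touching graph of a list of connected sets that
uses each vertex of $G$ at most twice. Between any two families, each consisting of $g$
disjoint connected sets, there are at most $dg$ touching pairs. The $ij$-chords are formed from
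three such families. Hence there are at most $9dg$ touching pairs between the chords of any two
different types. Put $r=\binom h2$. At least $g/2$ chords of each type touch at most $18dr$
chords of other types. Applying (F5) to these chords shows that $g/2<36dr$, and so
$d\gtrsim k/h^3$.

Take a list attaining $d$. Its touching graph is a rig over $G_0$, so by
Lemma~\ref{lem:dense} it has a clique minor of order $\Omega(k/h^5)$. Replace each branch set
by the union of its members. This gives pairwise touching connected sets in $G$ that use each
vertex at most twice.
\end{proof}

\section{Applications and discussion}

\subsection{Ordinary minors}

Sections 2--4 remain valid if $X\sim X'$ is redefined to mean $X\cap X'\ne\emptyset$. Indeed,
intersecting connected sets have a connected union, and the upper bound in
Section~\ref{sec:prune} only becomes easier. The one change is at the end of
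Section~\ref{sec:careful}, where the sets are now merely disjoint and give an ordinary
$K_{H/2}$ minor. Thus every $K_h$-minor-free graph satisfies
\[
 \sep(G)\lesssim h\cdot\sup_\nu\frac{\Pr[X\cap X'\ne\emptyset]}{\kappa(\nu)}\,.
\]
On $n$ vertices, the numerator is at most $\min\{1,n\kappa(\nu)^2\}$, so the supremum is at
most $\sqrt n$. This refines, by a different proof, the $O(h\sqrt n)$ bound conjectured in
\cite{AST90} and established in \cite{CLS26,Lin26}. Our constants are far larger than theirs.

\subsection{Integral obstructions}

Theorem~\ref{thm:main} has the optimal dependence on $h$, but we have not determined the
optimal dependence in Theorem~\ref{thm:half}. Example~\ref{ex:tight} shows that it is at least
linear.

\begin{question}
Does every rig $G$ over a $K_h$-minor-free graph satisfy $\sep(G)\le O(h)\,\had_2(G)$?
\end{question}

The proof of Theorem~\ref{thm:half} also relies on the host graph. It does not cover graphs
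that are only assumed to exclude a careful $K_h$ minor.

\end{document}
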